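\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,times}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\newcommand{\di}{\Diamond}
\newcommand{\bo}{\Box}
\newcommand{\dit}{\langle t\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\SF}{\mathrm{S4}}
\newcommand{\KG}{\mathrm{KD4G}_1}
\newcommand{\UC}{.\mathrm{UC}}

\title{A short proof of spatial completeness for the\\ modal mu-calculus and tangled closure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

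\begin{document}
\maketitle

\begin{abstract}
Goldblatt and Hodkinson showed that each finite connected locally connected serial transitive frame is a d-p-morphic image of each non-empty dense-in-itself metric space. From this they obtained completeness theorems for the closure and derivative modalities, combined with tangles, fixed points or the universal modality, and strong completeness when the universal modality is absent. We give a short, self-contained proof of these results. The map is built by repeating one local operation, the recolouring of a small ball, and no dissection lemma is needed. A single finite frame gives the finite model property for all the logics. The theorems of Walukiewicz and of Dawar and Otto are not used. The proof also covers the mu-calculus with the derivative modality.
\end{abstract}

\section{Introduction}

A topological space offers two natural readings of the modal diamond. If $\di$ is read as \emph{closure}, then the logic of any dense-in-itself metric space is S4. McKinsey and Tarski \cite{MT} proved this for separable spaces, Rasiowa and Sikorski \cite{RS} proved it in general, and Kremer \cite{Kremer} strengthened it to strong completeness. A more recent proof of the theorem \cite{BBLM} goes through Bing's metrisation theorem.

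If $\di$ is read as the \emph{derivative}, which sends a set to its set of limit points, then the logic depends on the space. Shehtman \cite{Sh90} found it to be $\KG$ for $\mathbb R^n$ with $n\geq2$, and asked whether this is the greatest logic of a dense-in-itself metric space.

Goldblatt and Hodkinson \cite{GH} showed that it is. They also treated the universal modality $\forall$, the mu-calculus, and the tangle connective $\dit$ of Dawar and Otto \cite{DO} and Fern\'andez-Duque \cite{FD11}. Our purpose is to give a simpler proof of their main results, which we collect in one statement. The terms are defined in sections~\ref{sec:basic} and~\ref{sec:rep}.

\begin{theorem}\label{main}
Let $X$ be a non-empty dense-in-itself metric space.
\begin{enumerate}
\item Every finite connected locally connected serial transitive frame has a surjective representation over $X$.
\item The following systems are complete over $X$:
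\[
\begin{array}{ll}
\text{for closure:}&\SF,\ \ \SF t,\ \ \SF\mu,\ \ \SF\UC,\ \ \SF t\UC;\\[2pt]
\text{for derivative:}&\KG,\ \ \KG t,\ \ \KG\mu,\ \ \KG\UC,\ \ \KG t\UC.
\end{array}
\]
They are also sound, provided that $X$ is connected in the case of the systems with $\forall$, and that $X$ validates $\mathrm G_1$ in the case of the derivative systems.
\item The six systems without $\forall$ are strongly complete over $X$.
\end{enumerate}
\end{theorem}

The system $\KG\mu$ is an addition. Its language was left open in \cite{GH}, and here it takes no extra work.

The proof has three steps.
\begin{enumerate}
\item We prove the \emph{finite model property}. In \cite{GH} a filtration is formed, its clusters are untangled, the paths broken by untangling are repaired, and $\mathrm G_1$ is handled through canonical frames with finitely many atoms. We write down one finite frame directly, and one paragraph shows that it is connected and locally connected.

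\item We construct \emph{representations}. In \cite{GH} this takes two dissection theorems and a three-case induction, with a hypothesis about extending maps from regular open sets. We work with unfinished colourings of $X$ that obey a single local condition. Such a colouring can be changed inside a ball without regard to the rest of the space, and $\omega$ rounds of changes finish it.

\item We prove \emph{strong completeness} by joining a sequence of finite models into one, with a single new world between neighbours. Step~2 applies to the resulting frame, so there are no separate representations to be reconciled on overlaps.
\end{enumerate}
We assume only the standard facts about canonical frames \cite{BRV}, monotonic maps and metric spaces. In particular we use neither Walukiewicz's completeness theorem \cite{Wal} nor the Dawar--Otto theorem \cite{DO}, on which the mu-calculus results of \cite{GH} depend.

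Several ingredients are borrowed. Final points are due to Fine \cite{Fine}. Baltag, Bezhanishvili and Fern\'andez-Duque \cite{BBF} discovered that they support a truth lemma for the mu-calculus, and section~\ref{ss:mu} adapts their idea. Their theorem concerns cofinal subframe logics, which include S4 but not $\KG$. Recording the maximal clusters that a point sees is a device from \cite{Sh90,GH}, and the use of axiom C follows \cite{Sh99}. Colouring concentric shells along a path in the frame goes back to work on Euclidean spaces \cite{Sh90,KS}. Refinement by ever smaller balls was used for S4 in the plane by Fern\'andez-Duque \cite{FD07}, and maximal separated sets appear in the dissection argument of \cite{GH}. The plan of step~3, to place finite models ever closer to a point after passing to a subsequence, is also from \cite{GH}. What we add is the frame of section~\ref{ss:frame}, the local condition \eqref{e:sketch} with the construction based on it, and the joining of models in section~\ref{sec:strong}.

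Sections~\ref{sec:fmp} and~\ref{sec:rep} are independent of each other.

\section{Basic definitions}\label{sec:basic}

We write $f[A]$ for the image of a set $A$ under a map $f$. Sets $A,B$ \emph{agree on} $U$ if $A\cap U=B\cap U$.

\subsection{Kripke frames}

All our frames $(W,R)$ are transitive. If $wRv$, we say that $w$ \emph{sees} $v$, or that $v$ is a \emph{successor} of $w$. Let $R(w)$ be the set of successors of $w$, and let $R^*(w)=R(w)\cup\{w\}$. The \emph{cluster} of $w$ is $C(w)=\{v\in R^*(w):w\in R^*(v)\}$, and $R^\bullet(w)=R^*(w)\setminus C(w)$ is the set of \emph{strict} successors. Thus $R(w)=C(w)\cup R^\bullet(w)$ if $w$ is reflexive, and otherwise $R(w)=R^\bullet(w)$ and $C(w)=\{w\}$. We call $w$ \emph{maximal} if $R^\bullet(w)=\emptyset$. The frame is \emph{serial} if no $R(w)$ is empty. In that case each maximal $w$ is reflexive, with $R(w)=C(w)$.

An \emph{upset} is a set containing all successors of its members. The sets $R(w)$, $R^*(w)$ and $R^\bullet(w)$ are upsets. A \emph{path} is a sequence of worlds in which, of any two consecutive terms, one sees the other. An upset is \emph{connected} if any two of its members are joined by a path within it. Equivalently, it is not the union of two disjoint non-empty upsets. The frame is \emph{locally connected} if each $R(w)$ is connected.

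\begin{definition}
A countable transitive frame is \emph{suitable} if each $R(w)$ is finite, non-empty and connected.
\end{definition}

So the frames in theorem~\ref{main}(1) are the finite connected suitable ones. In a suitable frame, every world sees a maximal, hence reflexive, world.

\subsection{Metric spaces}

Throughout, $(X,d)$ is a non-empty metric space that is \emph{dense in itself}, meaning that it has no isolated points. Closed balls always have positive radius. Every non-empty open set is infinite, and so contains any desired finite number of pairwise disjoint closed balls. A family of sets is \emph{locally finite in} $U$ if each point of $U$ has a neighbourhood meeting only finitely many of them.

\subsection{Languages and semantics}

Formulas are built from infinitely many atoms using $\top,\neg,\wedge,\di$ and, depending on the language, $\forall\ph$, $\dit\Delta$ and $\mu q\ph$. Here $\Delta$ is a finite non-empty set of formulas. In $\mu q\ph$, all free occurrences of $q$ in $\ph$ must be \emph{positive}, that is, under an even number of negations. As usual, formulas differing only in the names of bound atoms are identified, and substitution avoids capture. We write $\bo$ and $\nu$ for the duals of $\di$ and $\mu$, and put $\bo^*\ph=\ph\wedge\bo\ph$ and $\di^*\ph=\ph\vee\di\ph$.

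A \emph{structure} is a set with a monotonic operator $\di$ on its subsets. A frame is a structure, with $\di A=\{w:R(w)\cap A\neq\emptyset\}$. A space is a structure in two ways, with $\di$ either the closure or the derivative. In both cases $\bo^*$ is the interior.

Given an assignment $h$ of subsets of a structure to the atoms, each formula $\ph$ has a truth set $\sem\ph_h$. The clauses for atoms, the booleans and $\di$ are the obvious ones, and:
\begin{itemize}
\item $\sem{\forall\ph}_h$ is the whole structure if $\sem\ph_h$ is, and is empty otherwise;
\item $\sem{\dit\Delta}_h$ is the greatest $A$ such that $A\sub\bigcap_{\delta\in\Delta}\di(\sem\delta_h\cap A)$;
\item $\sem{\mu q\ph}_h$ is the least $A$ such that $\sem\ph_{h[A/q]}\sub A$, where $h[A/q]$ is $h$ altered to send $q$ to $A$.
\end{itemize}
So $\dit\Delta$ is equivalent in every structure to $\nu q\bigwedge_{\delta\in\Delta}\di(\delta\wedge q)$, for a new atom $q$.

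A map $\pi$ between structures is a \emph{morphism} if $\pi^{-1}[\di A]=\di\pi^{-1}[A]$ for all $A$. Examples are the inclusion of an upset in a frame, the inclusion of an open subspace in a space, and any map of frames that takes each $R(w)$ onto the set of successors of $\pi(w)$.

\begin{lemma}\label{morphism}
If $\pi$ is a morphism, then $\sem\ph_{\pi^{-1}\circ h}=\pi^{-1}[\sem\ph_h]$ for all $\ph$ without $\forall$. If $\pi$ is surjective, this holds for all $\ph$.
\end{lemma}

\begin{proof}
By induction on $\ph$. The map $\pi^{-1}$ commutes with $\di$, complements, and arbitrary unions and intersections. So it preserves each stage of the transfinite iterations that compute the fixed points. Surjectivity gives the case of $\forall$.
\end{proof}

\subsection{Hilbert systems}

K4 is the normal modal system with the scheme $\di\di\ph\to\di\ph$. Adding T, the scheme $\ph\to\di\ph$, gives S4. Adding instead $\di\top$ and
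\[
\mathrm G_1:\quad\bo(\bo^*\ph\vee\bo^*\neg\ph)\to\bo\ph\vee\bo\neg\ph
\]
gives $\KG$.\footnote{This is Shehtman's form of $\mathrm G_1$. The form $\bo(\bo^*Q_0\vee\bo^*Q_1)\to\bo\neg Q_0\vee\bo\neg Q_1$, where $Q_i=p_i\wedge\neg p_{1-i}$, is also used in \cite{GH}. The schemes are interderivable: substitute $\ph,\neg\ph$ for $p_0,p_1$ in one direction, and take $\ph=Q_0$ in the other.} Note that S4 proves $\di\top$ and $\mathrm G_1$. The suffixes enlarge the language and the system as follows.
\begin{description}
\item[$t$] adds $\dit$, with the schemes

Fix: $\dit\Delta\to\di(\delta\wedge\dit\Delta)$ for $\delta\in\Delta$,

Ind: $\bo^*\big(\ph\to\bigwedge_{\delta\in\Delta}\di(\delta\wedge\ph)\big)\to(\ph\to\dit\Delta)$.

\item[$\mu$] adds $\mu$, with the axiom $\ph(\mu q\ph/q)\to\mu q\ph$ and the rule that infers $\mu q\ph\to\psi$ from $\ph(\psi/q)\to\psi$.

\item[$\mathrm{UC}$] adds $\forall$, with the S5 axioms and rules for it, the scheme $\forall\ph\to\bo\ph$, and

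C: $\forall(\bo^*\ph\vee\bo^*\neg\ph)\to\forall\ph\vee\forall\neg\ph$.
\end{description}
A system is \emph{sound} over $X$ if its theorems are valid in $X$, and \emph{complete} if each consistent formula is satisfiable in $X$. It is \emph{strongly complete} if each countable consistent set is satisfiable at a point of $X$.

\section{Finite model property}\label{sec:fmp}

\begin{theorem}\label{fmp}
Let $H$ be one of the ten systems of theorem~\ref{main}. Each $H$-consistent formula $\ph$ is satisfiable in a finite suitable frame, which is reflexive if $H$ includes {\rm T} and connected if $H$ includes {\rm C}.
\end{theorem}

We fix $H$ and $\ph$ for the rest of the section.

\subsection{Canonical frame}

Let $(\Omega,R)$ be the canonical frame of $H$. Its points are the maximal consistent sets, and $xRy$ iff $\di\psi\in x$ for all $\psi\in y$. If the language has $\forall$, we fix a point containing $\ph$ and keep only the points having the same formulas $\forall\psi$ as it does. The sets $\widehat\psi=\{x\in\Omega:\psi\in x\}$ are called \emph{definable}.

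The following facts are standard \cite{BRV}. The frame is transitive and serial, and it is reflexive if $H$ includes T. We have $\widehat{\di\psi}=\di\widehat\psi$, and $\forall\psi\in x$ iff $\widehat\psi=\Omega$. The definable sets generate a compact Hausdorff topology in which they, and all the sets $R^*(x)$, are closed.

\begin{lemma}[Fine]\label{fine}
If $A$ is definable and $y\in A$, then some $z\in A\cap R^*(y)$ has no strict successor in $A$.
\end{lemma}

\begin{proof}
Consider the non-empty closed sets $A\cap R^*(z)$ for $z\in A\cap R^*(y)$. By compactness a chain of them has a common point $z'$, and then $A\cap R^*(z')$ is a lower bound for the chain. By Zorn's lemma some $A\cap R^*(z)$ is minimal. Each $z'$ in this set then has $z\in R^*(z')$, and so lies in $C(z)$.
\end{proof}

\subsection{The finite frame}\label{ss:frame}

Suppose that each $x\in\Omega$ has been given a \emph{type} $t(x)$, where $t$ has finite range and definable fibres. We will specify $t$ later. Put
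\[
m(x)=\{t[R(z)]:z\in R(x),\ z\text{ maximal}\},\qquad \ell(x)=(t(x),m(x)),
\]
and call $\ell(x)$ the \emph{label} of $x$. By seriality and lemma~\ref{fine} with $A=\Omega$, every point sees a maximal point. Hence
\begin{equation}\label{e:m}
\emptyset\neq m(y)\sub m(x)\quad\text{whenever }y\in R^*(x).
\end{equation}
For each set $B$ of types, $D_B=\{z:t[R(z)]=B\}$ is definable. Moreover $B\in m(x)$ iff $x\in\di\bo D_B$, since a maximal point of $D_B$ lies in $\bo D_B$, and a point of $\bo D_B$ sees a maximal point, which lies in $D_B$. So $\ell$ too has finite range and definable fibres.

Call $x$ \emph{final} if some label occurs in $C(x)$ but not in $R^\bullet(x)$. This depends only on $C(x)$, and maximal points are final. We need two facts.
\begin{itemize}
\item[F1.] For each $y$ there is a final $z\in R^*(y)$ with $\ell(z)=\ell(y)$. This follows from lemma~\ref{fine}.
\item[F2.] If $x$ is final, there is a definable $D$ with $D\cap R^*(x)=C(x)$. Take $D=A\cup\di A$, where $A$ is the fibre of a label witnessing finality.
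\end{itemize}
For final $x$, define
\[
I(x)=\ell[R(x)\cap C(x)],\qquad E(x)=\ell[R^\bullet(x)],\qquad |x|=(\ell(x),I(x),E(x)).
\]
Let $W$ be the finite set of all these triples. The label of $|x|$ is its first entry, so $t(w)$ and $m(w)$ make sense for $w\in W$. Define $|x|\,S\,|y|$ to hold iff
\begin{itemize}
\item[(i)] $I(x)=I(y)\neq\emptyset$ and $E(x)=E(y)$, or
\item[(ii)] $\{\ell(y)\}\cup I(y)\cup E(y)\sub E(x)$.
\end{itemize}

\begin{lemma}\label{frame}
$(W,S)$ is transitive, and the same labels occur in $W$ as in $\Omega$. For final $x$:
\begin{enumerate}
\item $C(|x|)=\{|y|:y\in C(x)\}$, and $|x|$ is reflexive iff $x$ is;
\item if $y\in R(x)$ is final, then $|x|\,S\,|y|$;
\item the same labels occur in $S^\bullet(|x|)$ as in $R^\bullet(x)$, and the same in $S(|x|)$ as in $R(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of (ii) is $\ell[R^*(y)]$. It properly contains $E(y)$, because $y$ is final. So a step of kind (ii) strictly decreases $E$, while a step of kind (i) changes neither $E$ nor $\ell[R^*(\cdot)]$. Transitivity follows. Since (i) is symmetric, it also follows that (i) describes the steps within a cluster and (ii) the strict steps. By F1, every label occurs in $W$.

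Now $I(x)\neq\emptyset$ iff $x$ is reflexive. In that case, a triple in $W$ ending in $I(x),E(x)$ has its label in $I(x)$, so it is $|y|$ for some $y\in C(x)$. This gives part 1. Part 2 holds by (i) if $y\in C(x)$, and by (ii) otherwise. Every label in $S^\bullet(|x|)$ lies in $E(x)$, by (ii). Conversely, if $y\in R^\bullet(x)$ and $z$ is as in F1, then $R^*(z)\sub R^\bullet(x)$, so $|z|\in S^\bullet(|x|)$. Together with part 1, this gives part 3.
\end{proof}

In particular, $(W,S)$ is serial, and it is reflexive if $H$ includes T.

\subsection{Path connectedness}

\begin{lemma}\label{conn}
$(W,S)$ is locally connected. If $H$ includes {\rm C}, it is connected.
\end{lemma}

\begin{proof}
First, if $x,y$ are final and $B\in m(x)\cap m(y)$, then $|x|$ and $|y|$ have a common successor. For, take maximal $z\in R(x)$ and $z'\in R(y)$ with $t[R(z)]=t[R(z')]=B$. Then $I(z)=I(z')=\{(b,\{B\}):b\in B\}$ and $E(z)=E(z')=\emptyset$. So $|x|\,S\,|z|\,S\,|z'|$ and $|y|\,S\,|z'|$.

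Let $(Y,Y')$ be either $(R(x),S(|x|))$ for a final $x$, or $(\Omega,W)$. In both cases $Y$ and $Y'$ have the same labels. Suppose that $Y'$ is the union of disjoint non-empty upsets $P,Q$, and put $\mathcal B=\bigcup_{w\in P}m(w)$. By the first paragraph, $m(w)\cap\mathcal B=\emptyset$ for $w\in Q$. So each $y\in Y$ has either $m(y)\sub\mathcal B$ or $m(y)\cap\mathcal B=\emptyset$, and both cases occur. Let $\theta$ define $\{y:m(y)\sub\mathcal B\}$. By \eqref{e:m}, every point of $Y$ contains $\bo^*\theta\vee\bo^*\neg\theta$, yet some contain $\theta$ and some $\neg\theta$. This contradicts $\mathrm G_1$ in the first case and C in the second.
\end{proof}

To prove theorem~\ref{fmp}, it remains to choose $t$ so that $\ph$ is satisfiable in $(W,S)$.

\subsection{Tangles and the universal modality}

Suppose that the language does not have $\mu$. Let $\Phi$ be the set of subformulas of $\ph$. Put $t(x)=x\cap\Phi$ and $h(p)=\{w\in W:p\in t(w)\}$. Some type contains $\ph$, so the next lemma is all that we need.

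\begin{lemma}
$\sem\psi_h=\{w\in W:\psi\in t(w)\}$ for all $\psi\in\Phi$.
\end{lemma}

\begin{proof}
By induction on $\psi$. Atoms and booleans are trivial, and the cases of $\di$ and $\forall$ are immediate from lemma~\ref{frame}. Let $\psi=\dit\Delta$ and $A=\{w:\psi\in t(w)\}$. By Fix and lemma~\ref{frame}(3), $A\sub\di(\sem\delta_h\cap A)$ for each $\delta\in\Delta$. So $A\sub\sem\psi_h$.

Conversely, let $|x|\in\sem\psi_h$. Every world in $\sem\psi_h$ sees a world in $\sem\delta_h\cap\sem\psi_h$, for each $\delta\in\Delta$. As $W$ is finite, $|x|$ sees some $|z|\in\sem\psi_h$ that has no strict successor in $\sem\psi_h$. Then $|z|$ is reflexive and its cluster meets every $\sem\delta_h$. So $z$ is reflexive and $C(z)$ meets every $\widehat\delta$. By F2, choose $\theta$ with $\widehat\theta\cap R^*(z)=C(z)$. Then $z$ contains $\theta$ and $\bo^*(\theta\to\bigwedge_\delta\di(\delta\wedge\theta))$, so $\psi\in z$ by Ind. By lemma~\ref{frame}(3), $\di\psi\in x$.

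Finally, $H$ proves $\di\psi\to\psi$. Indeed, Fix gives $\psi\to\di\psi$ and hence $\psi\to\di(\delta\wedge\di\psi)$. By K4 we get $\di\psi\to\di(\delta\wedge\di\psi)$ for each $\delta$, and Ind applies to $\di\psi$. So $\psi\in x$.
\end{proof}

\subsection{The mu-calculus}\label{ss:mu}

Now let $H$ be $\SF\mu$ or $\KG\mu$. Call the definable subsets of $\Omega$, and all subsets of $W$, \emph{admissible}. In this subsection, assignments take admissible values.

For an assignment $g$ into $\Omega$, we use $\sem\psi_g$ to denote the set defined by the formula obtained from $\psi$ by substituting a formula defining $g(p)$ for each free atom $p$. This obeys the usual clauses for the booleans and $\di$. The fixed point axiom and rule say that $\sem{\mu q\psi}_g$ is the least \emph{admissible} $A$ with $\sem\psi_{g[A/q]}\sub A$. By induction using these clauses, $\sem\psi_g$ does not depend on the choice of defining formulas, and it is increasing in atoms occurring only positively and decreasing in those occurring only negatively. So in $\Omega$, as in $W$, the set $\sem{\mu q\psi}_g$ is a fixed point of $A\mapsto\sem\psi_{g[A/q]}$.

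\begin{lemma}\label{local}
Let $U$ be an upset of either frame.
\begin{enumerate}
\item If $g(p)$ and $g'(p)$ agree on $U$ for all $p$ free in $\psi$, then $\sem\psi_g$ and $\sem\psi_{g'}$ agree on $U$.
\item If $\psi$ is positive in $q$, $A$ is admissible and $\sem\psi_{g[A/q]}\cap U\sub A$, then $\sem{\mu q\psi}_g\cap U\sub A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that part 1 for $\psi$, for all upsets, implies part 2 for $\psi$. Write $F(A)=\sem\psi_{g[A/q]}$. The set $U'=\{x:R^*(x)\cap F(A)\sub A\}$ is an admissible upset containing $U$. Let $A'$ be the union of $A$ with the complement of $U'$. By part 1, $F(A')\cap U'=F(A)\cap U'\sub A$. So $F(A')\sub A'$, whence $\sem{\mu q\psi}_g\sub A'$, giving part 2.

Part 1 now follows by induction, the only non-trivial case being $\mu q\psi$. Let $A=\sem{\mu q\psi}_{g'}$. Then $\sem\psi_{g[A/q]}$ agrees on $U$ with $\sem\psi_{g'[A/q]}=A$. So $\sem{\mu q\psi}_g\cap U\sub A$ by part 2. The other inclusion is symmetric.
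\end{proof}

Write $\ph$ so that no atom is bound twice, or is both bound and free. Let $\Phi$ consist of its subformulas and its bound atoms. Put $g_0(p)=\widehat p$ if $p$ is not bound in $\ph$. For each $\mu q\psi\in\Phi$, working from the outside in, put $g_0(q)=\sem{\mu q\psi}_{g_0}$. Define
\[
t(x)=\{\psi\in\Phi:x\in\sem\psi_{g_0}\},\qquad h_0(p)=\{w\in W:p\in t(w)\}.
\]
Since $\sem\ph_{g_0}=\widehat\ph\neq\emptyset$, the next lemma completes the proof of theorem~\ref{fmp}.

\begin{lemma}
For all $w\in W$ and $\psi\in\Phi$, we have $w\in\sem\psi_{h_0}$ iff $\psi\in t(w)$.
\end{lemma}

\begin{proof}
Let $w=|x|$, $V=R^\bullet(x)$ and $V'=S^\bullet(w)$. By induction on the number of strict successors, we may assume the lemma for the worlds in $V'$.

Say that $A\sub\Omega$ \emph{matches} $B\sub W$ if $y\in A\iff|y|\in B$ for all $y\in C(x)$. Call a pair $(g,h)$ of assignments \emph{good} if, for each atom $p\in\Phi$, the set $g(p)$ agrees with $g_0(p)$ on $V$, the set $h(p)$ agrees with $h_0(p)$ on $V'$, and $g(p)$ matches $h(p)$. The pair $(g_0,h_0)$ is good. So it suffices to show, by induction on $\psi\in\Phi$, that $\sem\psi_g$ matches $\sem\psi_h$ for all good $(g,h)$. Atoms and booleans are trivial.

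Consider $\di\psi$. By lemma~\ref{local}(1), $\sem\psi_g$ meets $V$ iff $\psi$ is in a type occurring in $V$. By the same lemma and our assumption on $V'$, $\sem\psi_h$ meets $V'$ iff $\psi$ is in a type occurring in $V'$. These conditions are equivalent by lemma~\ref{frame}(3). Inductively, $\sem\psi_g$ meets $C(x)$ iff $\sem\psi_h$ meets $C(w)$. As $x$ is reflexive iff $w$ is, $\sem{\di\psi}_g$ matches $\sem{\di\psi}_h$.

Consider $\mu q\psi$, and put $L=\sem{\mu q\psi}_g$ and $L'=\sem{\mu q\psi}_h$. By lemma~\ref{local}(1), $L$ agrees with $g_0(q)$ on $V$. Likewise $L'$ agrees with $h_0(q)$ on $V'$, by our assumption on $V'$ and because a type contains $\mu q\psi$ iff it contains $q$. With $D$ as in F2, define
\[
A_0=L\setminus D,\qquad B_0=L'\cap V',\qquad A_{n+1}=\sem\psi_{g[A_n/q]},\qquad B_{n+1}=\sem\psi_{h[B_n/q]}.
\]
By monotonicity and lemma~\ref{local}(1), each $A_n$ is a subset of $L$ agreeing with it on $V$, and each $B_n$ is a subset of $L'$ agreeing with it on $V'$. Now $A_0$ matches $B_0$, since they miss $C(x)$ and $C(w)$ respectively. If $A_n$ matches $B_n$, then $(g[A_n/q],h[B_n/q])$ is good, so $A_{n+1}$ matches $B_{n+1}$. Hence they match for all $n$.

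As $B_0\sub B_1$ and $W$ is finite, the $B_n$ increase to a fixed point contained in $L'$. So $B_n=B_{n+1}=L'$ for some $n$. Then $A_n$ and $A_{n+1}$ agree on $C(x)$ as well as on $V$. By lemma~\ref{local}(2), $L\cap R^*(x)\sub A_n\sub L$. Since $A_n$ matches $L'$, so does $L$.
\end{proof}

\section{Representations of frames over metric spaces}\label{sec:rep}

In this section, $(W,R)$ is any suitable frame and $U$ is an open subset of $X$. We think of worlds as colours.

\begin{definition}
A \emph{representation} of $(W,R)$ over $U$ is a map $\rho:U\to W$ such that for each $x\in U$,
\[
\{\rho(y):0<d(x,y)<\eps\}=R(\rho(x))\quad\text{for all sufficiently small }\eps>0.
\]
\end{definition}

A representation is plainly a morphism for the derivative. For finite $W$ the converse holds too, so this is the notion used in \cite{Sh90,GH}. If $R$ is reflexive, a representation is also a morphism for the closure, because the closure of a set is its union with its derivative.

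\subsection{Sketches}

We approximate representations by colourings in which some of the paint is still wet.

\begin{definition}
A \emph{sketch} on $U$ consists of a map $f:U\to W$ and an open subset of $U$, whose points are called \emph{wet}. The other points of $U$ are \emph{dry}. On the wet set, $f$ must be locally constant and take reflexive values. The \emph{palette} of a point $y$ is
\[
P(y)=\begin{cases}R(f(y))&\text{if $y$ is wet,}\\ \{f(y)\}&\text{if $y$ is dry,}\end{cases}
\]
and we require that for each $x\in U$,
\begin{equation}\label{e:sketch}
\bigcup\{P(y):0<d(x,y)<\eps\}=R(f(x))\quad\text{for all sufficiently small }\eps>0.
\end{equation}
A set is \emph{$u$-wet} if all its points are wet and have colour $u$.
\end{definition}

Condition \eqref{e:sketch} is automatic at wet points, since $X$ has no isolated points. So making all of $X$ $u$-wet, for a reflexive $u$, gives a sketch. At the other extreme, a sketch with no wet points is a representation.

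\begin{lemma}[pasting]\label{paste}
Let $s$ be a sketch on $U$. Let $B_i$ $(i\in J)$ be pairwise disjoint closed balls in $U$, forming a family locally finite in $U$, with $B_i$ being $u_i$-wet in $s$. Let $s_i$ be a sketch on $X$ in which $X\setminus B_i$ is $u_i$-wet. Then replacing $s$ by $s_i$ on each $B_i$ gives a sketch on $U$.
\end{lemma}

\begin{proof}
Near a point outside all the balls, the result coincides with $s$. A point of $B_i$ has a neighbourhood that is $u_i$-wet in $s$ and misses the other balls, and there the result coincides with $s_i$. Being a sketch is a local property.
\end{proof}

\subsection{Walks, rings and patches}

A \emph{walk} is a finite or infinite path of reflexive worlds. Repetitions are allowed.

\begin{lemma}\label{walk}
Any two reflexive worlds $u,u'$ of a finite connected upset $A$ are joined by a walk in $A$.
\end{lemma}

\begin{proof}
By induction on the size of $A$. Take a path $u=v_0,\ldots,v_k=u'$ in $A$. For $1\leq i\leq k$, let $u_i$ be a reflexive world seen by both $v_{i-1}$ and $v_i$. Put $u_0=u$ and $u_{k+1}=u'$. Then $u_i,u_{i+1}\in R(v_i)$ for each $i\leq k$. If $v_i$ is reflexive, then $u_i,v_i,u_{i+1}$ is a walk. If not, then $R(v_i)$ is a connected upset properly contained in $A$, and inductively it contains a walk from $u_i$ to $u_{i+1}$.
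\end{proof}

Any infinite walk can be painted in rings around a point.

\begin{lemma}\label{rings}
Let $z\in X$ and $r>0$, and let $u_0,u_1,\ldots$ be a walk. There are open sets $X=N_0\supseteq N_1\supseteq\cdots$ forming a base of neighbourhoods of $z$, with $\cl N_1$ inside the closed ball of radius $r$ about $z$, and a sketch on $X\setminus\{z\}$, such that for each $k$:
\begin{enumerate}
\item the set $N_k\setminus\cl N_{k+1}$, called \emph{ring} $k$, is non-empty and $u_k$-wet;
\item each point of $N_k\setminus N_{k+1}$ has colour $u_k$ or $u_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_0=r$. Given $r_k$, choose $y_k$ with $0<d(y_k,z)<r_k$, and put
\[
r_{k+1}=d(y_k,z)/2,\qquad N_{k+1}=\inte\{y:d(y,z)\leq r_{k+1}\}.
\]
Then $r_k\to0$, $\cl N_{k+1}\sub N_k$, and $y_k$ is in ring $k$. The rings and the boundaries $\cl N_{k+1}\setminus N_{k+1}$ partition $X\setminus\{z\}$. Make ring $k$ $u_k$-wet. Let $c_k$ be one of $u_k,u_{k+1}$ that sees the other, and make $\cl N_{k+1}\setminus N_{k+1}$ dry with colour $c_k$.

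Let $x$ lie in this boundary. Its neighbourhood $N_k\setminus\cl N_{k+2}$ consists of the boundary and rings $k$ and $k+1$. Being the interior of a closed set, $N_{k+1}$ equals $\inte\cl N_{k+1}$. So $x$ is in the closure both of $N_{k+1}$ and of $X\setminus\cl N_{k+1}$, and every neighbourhood of $x$ meets both rings. The union in \eqref{e:sketch} is therefore $R(u_k)\cup R(u_{k+1})=R(c_k)$, as required.
\end{proof}

Because the $N_k$ shrink to $z$, a family consisting of finitely many balls inside each ring is locally finite in $X\setminus\{z\}$.

The next lemma supplies our basic operation, which fixes the colour of one point and disturbs only a small ball around it.

\begin{lemma}\label{patch}
Let $A$ be a finite connected upset, let $u,v\in A$ with $u$ reflexive, and let $B$ be a closed ball with centre $z$. There is a sketch on $X$, with all colours in $A$, in which $X\setminus B$ is $u$-wet and $z$ is dry with colour $v$.
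\end{lemma}

We call such a sketch an \emph{$(A,u,v)$-patch} on $B$.

\begin{proof}
By induction on the size of $A$. Choose a reflexive $u'\in R(v)$, taking $u'=v$ if $v$ is reflexive. By lemma~\ref{walk}, there are a walk $u=u_0,u_1,\ldots$ in $A$ and $n\geq1$ such that $u_k=u'$ for all $k\geq n$. Paint this walk around $z$ by lemma~\ref{rings}, with $r$ the radius of $B$, and make $z$ dry with colour $v$. Only \eqref{e:sketch} at $z$ is in question. All points of $N_n\setminus\{z\}$ have colour $u'$, so the union of the palettes near $z$ is $R(u')$. If $v$ is reflexive, we are done.

Otherwise, $R(v)$ is a connected upset properly contained in $A$. List its members as $v_n,v_{n+1},\ldots$, each infinitely often. For each $k\geq n$, use the inductive hypothesis to obtain an $(R(v),u',v_k)$-patch on a closed ball inside ring $k$. Paste in all these patches, by lemma~\ref{paste} for $X\setminus\{z\}$. The palettes in $N_n\setminus\{z\}$ are still subsets of $R(v)$, and now each member of $R(v)$ is the colour of dry points arbitrarily near $z$. So \eqref{e:sketch} holds at $z$.
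\end{proof}

\subsection{Main proposition}

\begin{proposition}\label{dry}
For every sketch on $U$, there is a representation $\rho$ over $U$ with $\rho(x)\in P(x)$ for all $x\in U$.
\end{proposition}

\begin{proof}
List $W$ as $v_1,v_2,\ldots$, with each world appearing infinitely often. We define sketches $s_1,s_2,\ldots$, with colourings $f_n$ and palettes $P_n$, starting from the given one.

Given $s_n$, let $G_n$ be the set of wet points whose palette contains $v_n$. By Zorn's lemma, choose a maximal $Z_n\sub G_n$ whose distinct points are at distance at least $1/n$. Each point of $G_n$ is then at distance less than $1/n$ from a point of $Z_n$. For each $z\in Z_n$, with colour $u$ say, choose a $u$-wet closed ball with centre $z$ and radius at most $1/(3n)$, and an $(R(u),u,v_n)$-patch on it. These balls are at least $1/(3n)$ apart, so we can paste in all the patches. Let $s_{n+1}$ be the result.

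Dry points stay dry and keep their colours. Also $P_{n+1}(x)\sub P_n(x)$ for all $x$, because each $R(u)$ is an upset. Palettes are finite, so for each $x$ there is a stage $k$ from which neither its palette nor its wetness changes. Put $\rho(x)=f_k(x)$. Then
\[
\rho(x)\in P_n(x)\ \text{ for all }n,\qquad R(\rho(x))=R(f_n(x))\ \text{ for all }n\geq k.
\]

We check that $\rho$ is a representation. Fix $x$, with $k$ as above. By \eqref{e:sketch} for $s_k$, all $y\neq x$ sufficiently near $x$ have $\rho(y)\in P_k(y)\sub R(\rho(x))$.

Conversely, let $v\in R(\rho(x))$ and $\eps>0$. The point $x$ lies in at most one $Z_n$, since it is dry afterwards. So we can choose $n\geq k$ with $v_n=v$, $2/n<\eps$ and $x\notin Z_n$. By \eqref{e:sketch} for $s_n$, there is $y$ with $0<d(x,y)<1/n$ and $v\in P_n(y)$. If $y$ is dry in $s_n$, then $\rho(y)=v$. Otherwise $y\in G_n$, so $d(y,z)<1/n$ for some $z\in Z_n$. Then $\rho(z)=v$ and $0<d(x,z)<\eps$.
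\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(1)]
Let $W$ be finite and connected. Make $X$ $u$-wet for some reflexive $u$. Choose pairwise disjoint closed balls $B_v$ $(v\in W)$, and paste in a $(W,u,v)$-patch on each $B_v$. Proposition~\ref{dry} gives a representation over $X$ that takes the value $v$ at the centre of $B_v$.
\end{proof}

\section{Weak completeness}

\begin{proof}[Proof of theorem~\ref{main}(2)]
Soundness is routine. Closure validates S4, and the derivative on $X$ validates K4 and $\di\top$. Fix, the principles for $\mu$, and those for $\forall$ other than C hold by the semantics. Axiom C holds if $X$ is connected, because $\bo^*$ is the interior. For Ind, let $O$ be the truth set of its antecedent. As $O$ is open, $O\cap\di B\sub\di(O\cap B)$ for every $B$. So $A=O\cap\sem\ph$ satisfies $A\sub\di(\sem\delta\cap A)$ for all $\delta\in\Delta$, whence $A\sub\sem{\dit\Delta}$.

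For completeness, let $\ph$ be consistent. By theorem~\ref{fmp}, it is true at a world $w$ of a model on a finite suitable frame, which is reflexive in the closure case. If the language has $\forall$, the frame is connected. If not, lemma~\ref{morphism} lets us restrict to the connected upset $R^*(w)$. By theorem~\ref{main}(1) there is a surjective morphism from $X$ onto the frame, and by lemma~\ref{morphism}, $\ph$ is satisfiable in $X$.
\end{proof}

\section{Strong completeness}\label{sec:strong}

We will place a sequence of finite models in rings converging to a point. This controls which formulas $\di\psi$ are true at the point. The following form of the familiar guardedness lemma (cf.~\cite{Kozen}) shows that these and the atoms determine the rest. By a \emph{$\mu$-formula} we mean a formula without $\forall$ or $\dit$.

\begin{lemma}\label{guard}
Each $\mu$-formula $\ph$ is equivalent, in all structures, to a boolean combination $\ph'$ of atoms and $\mu$-formulas of the form $\di\chi$. An atom has a positive (or negative) free occurrence in $\ph'$ only if it has one in $\ph$.
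\end{lemma}

\begin{proof}
By induction, the only non-trivial case being $\ph=\mu q\psi$. Write $\psi'$ as $\beta(q,q)$, where the first argument marks the occurrences of $q$ outside all diamonds and the second marks the others. Then $\beta$ is monotonic in both arguments. Put $\ph'=\beta(\bot,\ph)$, which has the required form.

In any model, let $L=\sem\ph$ and $L'=\sem{\ph'}=\beta(\emptyset,L)$. Then $L'\sub\beta(L,L)=L$. The first argument affects the truth of $\beta$ at a point only through its value at that point. So $\beta(L',L)$ agrees with $\beta(\emptyset,L)=L'$ outside $L'$. Hence $\beta(L',L')\sub\beta(L',L)\sub L'$, and $L\sub L'$ by leastness of $L$.
\end{proof}

\begin{proposition}\label{compact}
Let $\Gamma$ be a countable set of $\mu$-formulas, each finite subset of which is satisfiable in a finite suitable frame. Then $\Gamma$ is satisfiable in $X$, with $\di$ read as the derivative.
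\end{proposition}

\begin{proof}
Let $p_0,p_1,\ldots$ include the free atoms of $\Gamma$. We consider only the countably many $\mu$-formulas whose free atoms are among these. Choose pairwise disjoint models $\mathcal M_n$ on finite suitable frames, with worlds $w_n$, such that each member of $\Gamma$ is true at $w_n$ for all large $n$. Let $A_n$ be the set of successors of $w_n$, and choose a maximal $e_n\in A_n$, with cluster $C_n$. By passing to a diagonal subsequence, we can arrange that:
\begin{itemize}
\item[(a)] the truth value of each formula at $w_n$ is eventually constant (call this its \emph{limit value});
\item[(b)] for each $k$, the set $T_k$ of truth assignments to $p_0,\ldots,p_k$ realised in $C_n$ is the same for all $n\geq k$.
\end{itemize}

Form a model on a frame $(W,R)$ by taking the union of the submodels on the $A_n$ and adding new worlds $b_0,b_1,\ldots$. The world $b_n$ satisfies the same atoms as $e_n$, and
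\[
R(b_n)=\{b_n\}\cup C_n\cup C_{n+1}.
\]
This frame is suitable. Each $A_n$ is a finite connected upset of it, and by lemma~\ref{morphism} the worlds of $A_n$ satisfy the same formulas as they do in $\mathcal M_n$. Regard $T_n$ as a frame in which every world sees every world. By (b), the map $R(b_n)\to T_n$ taking each world to its truth assignment is a morphism, and it identifies $b_n$ with $e_n$. So by lemma~\ref{morphism},
\begin{equation}\label{e:bridge}
b_n\text{ and }e_n\text{ satisfy the same formulas with free atoms among }p_0,\ldots,p_n.
\end{equation}

Fix $z\in X$, and paint the walk $e_0,b_0,e_1,b_1,\ldots$ around $z$ by lemma~\ref{rings}. Inside ring $2n$, on pairwise disjoint balls, paste in an $(A_n,e_n,v)$-patch for each $v\in A_n$. Proposition~\ref{dry} gives a representation $\rho$ over $X\setminus\{z\}$ such that for all $n$,
\begin{equation}\label{e:tail}
\bigcup_{k\geq n}A_k\ \sub\ \rho[N_{2n}\setminus\{z\}]\ \sub\ \bigcup_{k\geq n}(A_k\cup\{b_k\}).
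\end{equation}
The first inclusion comes from the centres of the patches. The second holds because the right side is an upset containing all colours that the sketch uses in $N_{2n}\setminus\{z\}$.

Pull the assignment back along $\rho$, and give each atom its limit value at $z$. As $X\setminus\{z\}$ is open, lemma~\ref{morphism} shows that each $y\neq z$ satisfies the same formulas as $\rho(y)$. So by \eqref{e:tail} and \eqref{e:bridge}, $\di\chi$ is true at $z$ iff $\chi$ is true somewhere in $A_k$ for infinitely many $k$. This says that $\di\chi$ is true at infinitely many $w_k$. Thus all atoms and all formulas $\di\chi$ take their limit values at $z$. By lemma~\ref{guard}, so does every formula. In particular, $\Gamma$ holds at $z$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(3)]
Let $\Gamma$ be countable and consistent. By theorem~\ref{fmp}, its finite subsets are satisfiable in finite suitable frames. Rewrite any tangles as greatest fixed points, which changes no truth sets. For the derivative systems, proposition~\ref{compact} now applies.

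For the closure systems, the frames are reflexive. Obtain $\Gamma^*$ from $\Gamma$ by replacing $\di$ with $\di^*$ throughout. This makes no difference in reflexive frames, so by proposition~\ref{compact}, $\Gamma^*$ is satisfiable in $X$ under the derivative reading. Under that reading $\di^*$ is the closure. So $\Gamma$ is satisfiable in $X$ under the closure reading.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} is now proved. We have not revisited the other results of \cite{GH}, such as the dissection theorems themselves, the finite model property for further systems, or the failure of strong completeness with $\forall$.

\subsection{Full representability}

To carry its induction, \cite{GH} proves a stronger form of theorem~\ref{main}(1), called full representability. We did not need it, but it also follows from proposition~\ref{dry}. In \cite{GH}, the set $V$ below is additionally assumed to be regular open in $U$.

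\begin{proposition}
Let $(W,R)$ be finite, connected and suitable. Let $V\sub U\sub X$ be open, and put $T=U\setminus\cl V$. Let $\sigma$ be a representation over $V$ such that $wRv$ whenever $U\cap\cl\sigma^{-1}(w)\cap\cl\sigma^{-1}(v)\neq\emptyset$. Then $\sigma$ extends to a representation $\rho$ over $U$, surjective if $T\neq\emptyset$, such that each point of $\cl T\setminus U$ is a limit point of $\rho^{-1}(w)$ for every $w\in W$.
\end{proposition}

\begin{proof}
If $\sigma(x)=w$ and $wRv$, then $x$ is in the closure of both fibres, so $vRw$. Thus $\sigma$ takes only maximal values. The sets $Y_K=U\cap\cl\sigma^{-1}[K]$, for maximal clusters $K$, are closed in $U$ and pairwise disjoint, with union $U\setminus T$.

Fix a reflexive $u$, and for each $K$ take a walk $u=u_0,\ldots,u_j\in K$ with $j\geq1$. Working in the normal space $U$, choose sets $N_k=\inte\cl N_k\supseteq Y_K$ $(1\leq k\leq j)$ with $\cl N_{k+1}\sub N_k$, so that the sets $\cl N_1$ for different $K$ are disjoint. Make the rest of $U$ $u$-wet, and paint rings and boundaries as in lemma~\ref{rings}, with $N_j\setminus Y_K$ as the last ring. Make $Y_K$ dry, coloured by $\sigma$ on $V$ and by $u_j$ elsewhere. Condition \eqref{e:sketch} holds on the boundaries as before, and on $V$ because $\sigma$ is a representation. It holds at $x\in Y_K\setminus V$ because all colours near $x$ lie in $K$, and $\sigma$ takes all values in $K$ near each point of $\sigma^{-1}[K]$. So we have a sketch on $U$.

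Its wet set is dense in $T$. Pasting preserves this, since the patches built in lemma~\ref{patch} have dense wet sets. If $T\neq\emptyset$, paste in finitely many patches with $A=W$, so that each world is the colour of a dry point.

If $Y=\cl T\setminus U$ is non-empty, next run the construction of proposition~\ref{dry} with two changes: $G_n$ is the set of wet points at distance less than $1/n$ from $Y$, and the patches have $A=W$. Stage $n$ alters only points within $2/n$ of $Y$. So each point of $U$ has a neighbourhood that is altered only finitely often, and the limit is a sketch. By density, stage $n$ creates a dry point of colour $v_n$ within $2/n$ of each point of $Y$.

Applying proposition~\ref{dry} to the resulting sketch gives $\rho$.
\end{proof}

\subsection{Extensions}

Surjective representations preserve formulas involving both $\mu$ and $\forall$. However, lemma~\ref{local} fails in the presence of $\forall$, so section~\ref{sec:fmp} does not cover this combination as it stands.

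\begin{problem}
Can the construction of section~\ref{sec:fmp} be adapted to the mu-calculus with the universal modality and axiom {\rm C}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBF} A.~Baltag, N.~Bezhanishvili, and D.~Fern\'andez-Duque, \emph{The topological mu-calculus: completeness and decidability}, Proc.\ LICS 2021; arXiv:2105.08231.

\bibitem{BBLM} G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill, \emph{A new proof of the McKinsey--Tarski theorem}, Studia Logica \textbf{106} (2018).

\bibitem{BRV} P.~Blackburn, M.~de Rijke, and Y.~Venema, \emph{Modal logic}, Cambridge University Press, 2001.

\bibitem{DO} A.~Dawar and M.~Otto, \emph{Modal characterisation theorems over special classes of frames}, Ann.\ Pure Appl.\ Logic \textbf{161} (2009).

\bibitem{FD07} D.~Fern\'andez-Duque, \emph{Dynamic topological completeness for $\mathbb R^2$}, Logic J.\ IGPL \textbf{15} (2007); arXiv:2611.12499.

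\bibitem{FD11} D.~Fern\'andez-Duque, \emph{Tangled modal logic for spatial reasoning}, Proc.\ IJCAI 2011.

\bibitem{Fine} K.~Fine, \emph{Logics containing K4, part II}, J.\ Symbolic Logic \textbf{50} (1985).

\bibitem{GH} R.~Goldblatt and I.~Hodkinson, \emph{Spatial logic of modal mu-calculus and tangled closure operators}, arXiv:1603.01766, 2016. Published in two parts: \emph{Spatial logic of tangled closure operators and modal mu-calculus}, Ann.\ Pure Appl.\ Logic \textbf{168} (2017), and \emph{The finite model property for logics with the tangle modality}, Studia Logica \textbf{106} (2018).

\bibitem{Kozen} D.~Kozen, \emph{Results on the propositional $\mu$-calculus}, Theoret.\ Comput.\ Sci.\ \textbf{27} (1983).

\bibitem{Kremer} P.~Kremer, \emph{Strong completeness of S4 for any dense-in-itself metric space}, Rev.\ Symbolic Logic \textbf{6} (2013).

\bibitem{KS} A.~Kudinov and V.~Shehtman, \emph{Derivational modal logics with the difference modality}, in: Leo Esakia on duality in modal and intuitionistic logics, Springer, 2014, pp.~291--334.

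\bibitem{MT} J.~C.~C. McKinsey and A.~Tarski, \emph{The algebra of topology}, Ann.\ of Math.\ \textbf{45} (1944).

\bibitem{RS} H.~Rasiowa and R.~Sikorski, \emph{The mathematics of metamathematics}, PWN, Warsaw, 1963.

\bibitem{Sh90} V.~Shehtman, \emph{Derived sets in Euclidean spaces and modal logic}, ITLI Prepublication Series X-90-05, University of Amsterdam, 1990.

\bibitem{Sh99} V.~Shehtman, \emph{`Everywhere' and `here'}, J.\ Appl.\ Non-Classical Logics \textbf{9} (1999).

\bibitem{Wal} I.~Walukiewicz, \emph{Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus}, Inform.\ and Comput.\ \textbf{157} (2000).

\end{thebibliography}

\end{document}
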